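# A Closed-Form Equation of State for Wave Turbulence in a Bose Gas of Fixed Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the far-from-equilibrium equation of state (EOS) of the direct energy cascade in the wave-kinetic description of the 3D Gross–Pitaevskii (GP) model, for a gas of density $n$ in a trap of finite depth. For a long inertial range, we prove that every decreasing isotropic spectrum carrying a constant flux $\epsilon$ has an amplitude $\propto(\epsilon/n)^{1/2}(1-w)^{-1/3}$. Here $w\propto(\epsilon/n^3)^{1/2}\ln(k_D/k)$, $k_D$ is the escape momentum, and all constants are explicit. The known 3-wave and 4-wave laws are the two ends of this curve. Its exponent does not lie between their values $1/2$ and $1/3$: it always exceeds $1/2$, and it rises to $2/3$ at the center of the inertial range. Exponents above $1/2$, seen in experiments and GP simulations and thought to exclude a kinetic description, thus follow from kinetics and number conservation. We also obtain the largest flux that the cascade can carry, and show that a steady spectrum has a universal shape near $k_D$.

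---

*Introduction.* An equation of state summarizes a many-body system by one relation between a few measurable quantities. For a steady turbulent cascade, these are the amplitude of the spectrum and the flux that sustains it [1]. Both can be measured in box-trapped Bose gases [2], and their relation has been mapped out in three [3] and two [4] dimensions.

Martirosyan, Fujimoto, and Navon [5] computed this relation in the 3D GP model. They found that the cascade amplitude $n_0$ follows

$$
n_0/n=29(2)\,u^{0.67(2)},\tag{1}
$$

where $u$ is the flux in natural units. Since $\ell$-wave collisions give an exponent $b=1/(\ell-1)\le1/2$, they concluded that no wave-kinetic theory can account for Eq. (1), and suggested an interplay of waves and vortices.

Analytical results exist in two limits. Without a condensate, 4-wave collisions give $b=1/3$ and a logarithmically corrected spectrum [6,7]. With a dominant condensate, 3-wave collisions give $b=1/2$, as shown by Zhu, Krstulovic, and Nazarenko [8]. They assigned each experimental point to one of these limits and left the intermediate regime open.

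In this Letter, we obtain the EOS across the whole crossover. We use the idea that a marginally nonlocal cascade is controlled by an integral over all larger scales, which goes back to Kraichnan [9] and was applied to 2D optical turbulence by Malkin [10]. Here that integral is the density of slower atoms. Our main step is to combine this law with a fixed total density and a finite trap depth. A stronger cascade then depletes the slow atoms that mediate it, which pushes $b$ above $1/2$.

*The model.* We consider

$$
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2}{2m}\nabla^2+g|\psi|^2\Big)\psi
$$

at mean density $n$. As in [5], the natural scales are $\zeta=gn$, $\tau=h/\zeta$, and $\xi=\hbar/\sqrt{2m\zeta}$. The energy flux per unit volume $\epsilon$ is expressed through

$$
u\equiv\frac{\tau\epsilon}{n\zeta},\qquad P\equiv\frac{\hbar\epsilon}{2\pi g^2}=\frac{un^3}{4\pi^2}.
$$

Let $k_0$ be a momentum above both $1/\xi$ and the forcing scale. Our physical assumption is that for $k>k_0$ the isotropic mode occupations $N_k$ obey the standard kinetic equation [1,6]

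$$
\partial_tN_1=\frac{4\pi g^2}{\hbar}\int\frac{d^3k_2\,d^3k_3}{(2\pi)^6}\,\delta(E_1+E_2-E_3-E_4)\big[N_3N_4(N_1+N_2)-N_1N_2(N_3+N_4)\big],\tag{2}
$$

with $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$ and $E_i=\hbar^2k_i^2/2m$. Atoms scattered beyond $k_D$ leave the trap at once. The isotropic distribution below $k_0$ is arbitrary. It may contain a condensate, so Eq. (2) includes the 3-wave collisions.

We use the variable $x=k^2$, with $x_0=k_0^2$ and $x_D=k_D^2$. The density of atoms in $dx$ is $d\mu=\sqrt x\,f(x)\,dx$ with $f=N_k/4\pi^2$, plus a possible condensate at $x=0$. We write $A(k)=k^3N_k$ for the cascade amplitude and $n_<(k)$ for the density of atoms with momenta below $k$. The amplitude used in [5] is $n_0=A\sqrt{k\xi}$.

*Energetics of the cascade.* Collisions change the quantity $(\hbar^2/2m)\int\varphi\,d\mu$ at the rate $(2\pi g^2/\hbar)\mathcal J[\varphi]$, where

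$$
\mathcal J[\varphi]=\int_{z<y<x}\frac{d\mu(x)\,d\mu(y)\,d\mu(z)}{\sqrt{xy}}\Big\{\varphi(x+y-z)+\varphi(x-y+z)-2\varphi(x)+\sqrt{\frac{v_+}{z}}\big[\varphi(x)+\varphi(v)-\varphi(y)-\varphi(z)\big]\Big\}.\tag{3}
$$

Here $v=y+z-x$ and $v_+=\max(v,0)$. This form of the collision integral is known [11]. We fix its prefactor in Sec. I of the Supplemental Material.

Let $J(s)$ be Eq. (3) for $\varphi(x)=(x-s)_+$. It is the flux through $s$ of the energy in excess of $s$, and its integrand is nonnegative. If the spectrum is steady above $k_0$, escaping atoms carry away all of this excess, so

$$
J(s)=P\Big(1-\frac{s}{\alpha x_D}\Big),\qquad x_0\le s\le x_D.\tag{4}
$$

The number $\alpha\in[1,2]$ is the mean energy of an escaping atom in units of the trap depth.

We study sequences of states in which $k_D/k_I\to\infty$, where $k_I=k_0\max(1,u^{-1/6})$. A momentum $k$, or its square, is *inertial* if both $k/k_I$ and $k_D/k$ diverge. We call the sequence a *cascade* if:

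1. $N_k$ is nonincreasing for $k>k_0$;
2. $J(s)/P$ is uniformly bounded on $[x_0,x_D]$;
3. $J(s)/P\to1$ for every inertial $s$.

By Eq. (4), steady states satisfy the last two conditions automatically. The definition also admits slowly decaying gases with a flux plateau, like those of [3,5]. It does not assume a power law or locality of interactions.

*Why the exponent exceeds $1/2$.* The mechanism can be seen without any separation of scales. Suppose that the spectrum keeps a fixed shape while its amplitude changes, and that the remaining atoms are condensed. Then $\mu=(n-\nu)\delta_0+\nu\sigma$, where $\sigma$ is the normalized shape and $\nu\propto A$.

The rate of energy loss is Eq. (3) with $\varphi(x)=x\,\theta(x-x_D)$, where $\theta$ is the step function. Only the first term survives, giving

$$
P=\nu^2\big[(n-\nu)K_3+\nu K_4\big],
$$

$$
K_3=\int_{y<x}\frac{d\sigma(x)d\sigma(y)}{\sqrt{xy}}\varphi(x+y),\qquad K_4=\int_{z<y<x}\frac{d\sigma(x)d\sigma(y)d\sigma(z)}{\sqrt{xy}}\varphi(x+y-z).
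$$

We have $\varphi(x+y-z)<\varphi(x+y)$ wherever the latter is nonzero, and $\int d\sigma(z)\le1$. Hence $K_4<K_3$ for every shape with $0<K_3<\infty$. Moving an atom from the condensate into the cascade removes more 3-wave flux than it adds 4-wave flux.

With $d=(1-K_4/K_3)\,\nu/n$, we get $P=K_3n\nu^2(1-d)$. On the branch $0<d<2/3$ that starts from zero flux,

$$
b\equiv\frac{\partial\ln A}{\partial\ln\epsilon}\bigg|_n=\frac{1-d}{2-3d}>\frac12.\tag{5}
$$

The bound $b\le1/2$ therefore applies at fixed condensate density, but not at fixed total density.

*EOS for turbulence.* We now drop the assumption of a fixed shape. Define

$$
j=2\pi-8\ln2\approx0.738,\qquad w=\frac{3}{2\pi}\sqrt{\frac uj}\,\ln\frac{k_D}{k},\qquad u_c=\frac{4\pi^2j}{9\ln^2(k_D/k_0)}.
$$

**Theorem.** *Every cascade has the following properties.*

*(a) At every inertial momentum,*

$$
\epsilon=\frac{jg^2}{8\pi^3\hbar}\,A(k)^2\,n_<(k)\,[1+o(1)].\tag{6}
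$$

*(b) At every inertial momentum for which $\limsup w<1$,*

$$
\boxed{\ \frac{A(k)}{n}=2\pi\sqrt{\frac uj}\,\bigg[1-\frac{3}{2\pi}\sqrt{\frac uj}\,\ln\frac{k_D}{k}\bigg]^{-1/3}[1+o(1)].\ }\tag{7}
$$

*(c) The flux obeys $u\le u_c[1+o(1)]$, and the fraction of slow atoms is*

$$
n_<(6k_0)/n=\big(1-\sqrt{u/u_c}\,\big)_+^{2/3}+o(1).\tag{8}
$$

*Conversely, cascades exist for every fixed $u/u_c\in(0,1)$.*

*(d) If the states are exactly steady, then $\alpha$ tends to a universal constant in $(1,4/3)$. Moreover, at almost every fixed $k/k_D$, the ratio $A/(2\pi n\sqrt{u/j})$ tends to a universal function $\chi(k/k_D)$, with $\chi(0^+)=1$.*

The proof is in Secs. II–V of the Supplemental Material. Physically, energy crosses $k$ in collisions of three waves of momentum $\sim k$ with one much slower wave, and the slow waves enter only through their total density. This gives Eq. (6). Integrating $dn_</d\ln k=A/2\pi^2$ downward from $n_<(k_D)=n$ then gives Eq. (7).

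The exponent of the limiting curve (7) is

$$
b=\frac12+\frac{w}{6(1-w)}.\tag{9}
$$

At the center of the inertial range, $k=\sqrt{k_0k_D}$, we have $w=\frac12\sqrt{u/u_c}$. There $b$ rises from $1/2$ at weak flux to exactly $2/3$ at the largest flux.

Equation (7) can also be written as

$$
\frac An\simeq9.55\,\ln^{1/3}\!\Big(\frac{k_D}{k}\Big)\,\frac{u^{2/3}}{[4w(1-w)]^{1/3}}.\tag{10}
$$

The denominator is stationary at $w=1/2$. At the center of the range, a pure $2/3$ power law therefore fits the EOS to within $\pm8\%$ over the last factor of six in flux.

Both earlier scaling laws are limits of Eq. (7). For $u\ll u_c$, it reduces to the 3-wave law $A\propto\sqrt{\epsilon/n}$. At $u=u_c$, the slow atoms are exhausted and

$$
A=n\Big[\frac{16\pi^4u}{3j\ln(k/k_0)}\Big]^{1/3}.\tag{11}
$$

This is the 4-wave law, which is independent of $n$. It holds only on the line $u=u_c$, along which $n$ itself must grow as $\epsilon^{1/3}$.

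Reference [5] anticipated that its EOS would come to depend on $k_D$ in deep enough traps. Equation (7) gives that dependence. It also shows that at fixed $n$, $\epsilon$, and $k_0$, the cascade cannot be extended to $k_D\to\infty$, because it would need more atoms than the gas contains. Part (d) is consistent with the observation in [5] that $\alpha\approx1.3$ regardless of the drive, although escape from the box simulated there is not instantaneous.

*Comparison with the simulations.* The inertial range in [5] is short, so this comparison is an estimate and is not covered by the theorem. The first correction to Eq. (6), calculated in the End Matter, replaces $n_<(k)$ by $n_<(k)-cA/4\pi^2$, with $c\approx1.76$. We count the atoms above $k$ using the $k^{-3.5}$ shape found in [5], and obtain

$$
u=\frac{j}{4\pi^2}\Big(\frac An\Big)^2(1-d),\qquad d=\frac{A}{\pi^2n}\Big(1-\sqrt{\frac{k}{k_D}}+\frac c4\Big).\tag{12}
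$$

The exponent is again given by Eq. (5). For the illustrative choice $k=k_D/2$ and $k\xi=3$, and omitting the edge factor $\chi$, we find:

| $d$ | $u$ | $b$ | $n_0/n$ from Eq. (12) | $n_0/n$ from the fit (1) |
|---|---|---|---|---|
| 0.05 | 0.0080 | 0.51 | 1.2 | 1.1 |
| 0.10 | 0.030 | 0.53 | 2.3 | 2.8 |
| 0.25 | 0.16 | 0.60 | 5.8 | 8.4 |
| 1/3 | 0.25 | 0.67 | 7.8 | 11.5 |

The amplitudes agree within a factor of $1.5$. The local exponent reaches both values reported in [5], namely $0.67(2)$ and, for a logarithmically compensated amplitude, $0.60(2)$. However, its average over the table is only $0.55$, so we do not claim to have derived the fit (1) itself. Vortices and corrections in $1/k\xi$ may well matter at those parameters.

Finally, consider the slow decay studied in [5], during which $\epsilon/n$ stays roughly constant. The leading factor $\sqrt{\epsilon/n}$ in Eq. (7) is then constant as well. This accounts for a spectrum that barely moves while the flux falls, as was seen there. Along this path $u\propto n^{-2}$ and $\sqrt\xi\propto u^{1/8}$. At fixed $k$, the logarithmic slope of $n_0/n$ versus $u$ is therefore $b+1/8$, which is at least $0.625$.

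*Conclusions.* We have derived a parameter-free EOS that joins the 3-wave and 4-wave cascades of a Bose gas. It depends on the density and has an exponent above $1/2$, the two features that had been taken as evidence against a kinetic description. It also predicts that the amplitude grows with the trap depth at fixed $n$ and $\epsilon$, and that the slow fraction vanishes at a critical flux.

Our theorem concerns the kinetic equation, whose validity for the GP model we assumed. Part (d) is conditional on the existence of exactly steady decreasing spectra, which we have not proved. The theory is classical, and it explains neither the $na^3$ scaling nor the low-flux exponent near $1/3$ seen in the experiment [3]. Equation (6) offers a direct test, since one momentum distribution provides both $A$ and $n_<$.

## End Matter

*The constant $j$.* Let $\rho(x)=x^{3/2}f(x)=A/4\pi^2$ and $M(x)=n_<(\sqrt x)$, so that $dM/d\ln x=\rho$. If the slowest wave in Eq. (3) is at $z=0$, the flux per unit density of slow atoms is

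$$
J_3[f](s)=\iint_{y<x}f(x)f(y)\,\big(y-|x-s|\big)_+\,dx\,dy.\tag{13}
$$

This is the flux of the quadratic kinetic equation studied in [12].

For $f=x^{-3/2}$, we measure $y$ in units of $x$ and set $e=s/x$. The integral over $e$ gives

$$
D(y)\equiv\int\frac{de}{e}\big(y-|1-e|\big)_+=(1+y)\ln(1+y)+(1-y)\ln(1-y)=\sum_{l\ge1}\frac{y^{2l}}{l(2l-1)}.
$$

Integrating by parts, we find for every $s$

$$
J_3[x^{-3/2}]=\int_0^1y^{-3/2}D(y)\,dy=-4\ln2+4\int_0^1\ln\frac{1+t^2}{1-t^2}\,dt=2\pi-8\ln2=j.\tag{14}
$$

*The first correction.* Here we make a formal expansion in $\rho/M$, assuming that $\rho$ is smooth in $\ln x$. It is used only in Eq. (12).

At leading order $\rho^2M$ is constant, so $d\ln\rho/d\ln x=-\rho/2M$. Therefore, to first order,

$$
\rho(x)\rho(y)M(y)=\rho^2\Big[M+\frac\rho2\ln\frac yx\Big],
$$

where $\rho$ and $M$ on the right are evaluated at $s$.

In the first three terms of Eq. (3), we add and subtract their value at $z=0$. We then measure $y$ and $z$ in units of $x$. The integral over $e=s/x$ replaces $\varphi$ by $x\ln x$, and we obtain

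$$
J=\rho^2\big[jM+\rho\,(I_1/2+I_2+I_3)\big].
$$

With $H_l$ the harmonic numbers, the first two coefficients are

$$
I_1=\int_0^1y^{-3/2}D(y)\ln y\,dy=-\sum_{l\ge1}\frac{4}{l(2l-1)(4l-1)^2}\approx-0.461,
$$

$$
I_2=\int_0^1\frac{dy}{y^{3/2}}\int_0^y\frac{dz}{z}\,[D(y-z)-D(y)]=-\sum_{l\ge1}\frac{2H_{2l}}{l(2l-1)(4l-1)}\approx-1.164.
$$

With $v=y+z-1$, the third is

$$
I_3=\frac12\iint_{y,z<1,\ v>0}\frac{\sqrt v}{(yz)^{3/2}}\,(v\ln v-y\ln y-z\ln z)\,dy\,dz.
$$

Integrating its first term at fixed $v$ gives

$$
2\int_0^1\frac{v(1-v)\ln v}{(1+v)^2}\,dv=2+4\ln2-\frac{\pi^2}{2}.
$$

The other two terms are equal, and together give

$$
-2\int_0^1\frac{\ln y}{\sqrt y}\big(\operatorname{artanh}\sqrt y-\sqrt y\big)\,dy=8\ln2-2-\frac{\pi^2}{3}.
$$

Thus $I_3=12\ln2-5\pi^2/6\approx0.093$, and

$$
J=j\rho^2(M-c\rho),\qquad c=-\frac{I_1/2+I_2+I_3}{j}\approx1.76.
$$

To this order, the flux at $k$ is mediated by the atoms below $e^{-c/2}k\approx0.41k$.

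*Earlier prefactors.* Our Eq. (S1) below is equivalent to the kinetic equation of [7], and the collision integral $I(3/2)$ computed there equals $-2j$. Our limiting prefactors nevertheless differ from the published ones. Equation (11) corresponds to $C_d=(48\pi^4j)^{-1/3}\approx0.066$, whereas [7] quotes $0.053$. Our weak-flux amplitude is smaller by a factor $\sqrt2$ than that given in the arXiv version of [8]. Both of our values follow from Eqs. (S1) and (14).

## Supplemental Material

Throughout, $C$ denotes constants that depend only on the bound in condition 2. We set $x_1=36x_0$ and $x_I=k_I^2$, and $f=0$ beyond $x_D$.

### I. The flux functional

We multiply Eq. (2) by $\varphi(k_1^2)$, integrate with $d^3k_1/(2\pi)^3$, and symmetrize. On the resonant set, the angular integral is

$$
\int\prod_{i=1}^4d\Omega_i\,\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)=\frac{32\pi^3\min_ik_i}{k_1k_2k_3k_4}.
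$$

With $x_4=x_1+x_2-x_3>0$ (the subscripts here label the waves), this gives

$$
\frac{d}{dt}\int\varphi\,d\mu=\frac{2\pi mg^2}{\hbar^3}\int dx_1dx_2dx_3\,\min_i\sqrt{x_i}\;f_1f_2f_3\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2).\tag{S1}
$$

We order the three integration variables as $z<y<x$. Each of them is wave 3 in two of the six permutations. If wave 3 is $z$ or $y$, the minimum is $\sqrt z$, and the two brackets add up to the first three terms of Eq. (3). If wave 3 is $x$, the minimum is $\sqrt v$, which gives the last term. Multiplying by $\hbar^2/2m$ yields the prefactor $2\pi g^2/\hbar$.

For $\varphi=(x-s)_+$, the curly bracket in Eq. (3) equals

$$
\big(y-z-|x-s|\big)_++\sqrt{v_+/z}\;\big[\min(s-v,\ x-y,\ x-s)\big]_+.\tag{S2}
$$

Both terms are nonnegative, and the first vanishes unless $z<s$.

### II. A priori bounds

**Lemma 1.** *For $x,s\in[x_1,x_D]$, and with $\rho_s=\sqrt{P/M(s)}$,*

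$$
\rho(x)\le CP^{1/3},\qquad\rho(x)^2M(x)\le CP,\tag{S3}
$$

$$
|M(x)^{3/2}-M(s)^{3/2}|\le C\sqrt P\,|\ln(x/s)|,\tag{S4}
$$

$$
\rho(x)\le C\rho_s\big(1+|\ln(x/s)|\big)^{1/3}.\tag{S5}
$$

*Proof.* Let $8x_0\le X\le x_D$. In $J(7X/8)$, keep only the region $x\in[3X/4,X]$, $y\in[X/2,3X/4]$, $z\le X/4$. There the first term of (S2) is at least $X/8$, and $f(x),f(y)\ge f(X)$. Condition 2 then gives

$$
\rho(X)^2M(X/4)\le128\,J(7X/8)\le CP.
$$

Since $f$ is nonincreasing, $M(X/4)\ge\mu((X/8,X/4])\ge\rho(X)/20$. Hence $\rho(X)\le CP^{1/3}$. For $X\ge x_1$, this implies $M(X)\le M(X/4)+CP^{1/3}$, which gives the second bound in (S3).

Equation (S4) follows from $dM^{3/2}/d\ln x=\frac32\rho\sqrt M$. For (S5), multiply $M(s)^{3/2}\le M(x)^{3/2}+C\sqrt P|\ln(x/s)|$ by $\rho(x)^3$ and use (S3). ∎

### III. Reduction to three fast waves

Let $x_I\ll s\le x_D$, and choose units in which $s=1$. This leaves $\rho$, $M$, and $J$ unchanged. We split the flux as

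$$
J(1)=\iint_{x_1<y<x}f(x)f(y)\int_{z<y}d\mu(z)\,\big(y-z-|x-1|\big)_+\,dx\,dy+\mathcal R.\tag{S6}
$$

The remainder obeys

$$
0\le\mathcal R\le f(\tfrac12)M(1)^2x_1^{3/2}+\int_{1/2}^\infty f^2dy\,\bigg[M(1)x_1^2+\int_{x_1}^\infty\rho(z)\min(z^2,z^{-1/2})\frac{dz}{z}\bigg].\tag{S7}
$$

The first part of this bound covers the first term of (S2) for $y\le x_1$. There $f(x)\le f(1/2)$, and the integral of that term over $x$ is at most $y^2$.

The second part covers the second term of (S2). On its support, $y>1/2$ and $f(x)\le f(y)$. Both $v$ and the square bracket are at most $\min(z,1)$. Integrating over $v$ in place of $x$ therefore gives at most $z^{-1/2}\min(z,1)^{5/2}$.

**Lemma 2.** *If $x_I\ll s\le x_D$, then $\delta_s\equiv\sqrt{P/M(s)^3}\to0$.*

*Proof.* Since $M$ is nondecreasing, it is enough to treat an inertial $s$. Set $P=1$, and suppose that $M(s)$ is bounded along a subsequence.

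The interval $(\sqrt{x_Is},s)$ has a logarithmic length $L\to\infty$. Cut it into $\lfloor\sqrt L\rfloor$ pieces of equal logarithmic length. The lightest piece has a mass that tends to zero. Its logarithmic midpoint is inertial, and we take it as the unit of $x$.

By monotonicity, $\rho(x)\le C\mu((x/2,x])\to0$ for every fixed $x$. By (S3), $\rho\le C$ above $x_1$. The main term of (S6) is at most $M(1)J_3[f\,\theta(x-x_1)](1)$, which tends to zero by Eq. (14) and dominated convergence. The bound (S7) also tends to zero. Thus $J(1)\to0$, contradicting condition 3. ∎

Let $\mathcal F$ be the set of nonnegative nonincreasing functions $F$ on $(0,\infty)$ for which $x^{3/2}F(x)$ is bounded.

**Lemma 3.** *Let $x_I\ll s\le x_D$. Every subsequence has a further subsequence along which $x^{-3/2}\rho(sx)/\rho_s$ converges to some $F\in\mathcal F$ at all continuity points of $F$. Along it, $J(es)/P\to J_3[F](e)$ for each fixed $e>0$ with $es\le x_D$.*

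*Proof.* The rescaled spectra are monotone and obey (S5), so Helly's selection theorem gives a limit $F$. By (S4) and Lemma 2, $M(sx)/M(s)\to1$ for each fixed $x>0$. Together with (S3), this shows that $F\in\mathcal F$. It also shows that the rescaled measure $\mu/M(s)$ tends, on bounded intervals, to a unit mass at the origin.

Now divide (S6) by $P=\rho_s^2M(s)$. The normalized inner integral tends to $(y-|x-1|)_+$ and is bounded by it. By (S5) and dominated convergence, the main term tends to $J_3[F](1)$.

For the remainder, (S5) and (S7) give

$$
\frac{\mathcal R}{P}\le C\bigg[\frac{(x_1/s)^{3/2}}{\delta_s}+\Big(\frac{x_1}{s}\Big)^2+\delta_s\bigg].
$$

Since $\delta_s\ge\sqrt u/2\pi$, the first term is at most $C(x_I/s)^{3/2}$. All three terms therefore vanish. The same argument at $es$, where $\rho_{es}/\rho_s\to1$, completes the proof. ∎

### IV. Uniqueness of the limiting spectra

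We use a comparison principle and a sliding argument, a standard method for elliptic equations [13].

For $F\in\mathcal F$, let $R(x)=\int_x^\infty F$. Differentiating Eq. (13) gives $J_3'[F]=\frac12B(F,F)$, where $B$ is the symmetric bilinear form

$$
B(G,H)(s)=\iint_{|x-y|<s<x+y}G(y)H(x)\operatorname{sgn}\big(\max(x,y)-s\big)\,dx\,dy.
$$

For functions bounded by a multiple of $x^{-3/2}$, this integral converges absolutely and is continuous in $s$.

**Lemma 4.** *Let $F_1,F_2\in\mathcal F$, with $G=F_1+F_2$ unbounded at the origin. Suppose that $W=R_1-R_2$ has a global minimum or maximum at $s$, and that $J_3'[F_1](s)=J_3'[F_2](s)$. Then $W$ is constant near $s$.*

*Proof.* Define $\kappa(t)=G(|t-s|)-G(t+s)$. It is nonnegative, and it is strictly positive for $t$ near $s$.

For $x>s$, the integral over $y$ in $B(G,H)$ is

$$
\int_{x-s}^{x+s}G=\int_x^\infty\kappa.
$$

For $x<s$, it is

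$$
\int_s^{s+x}G-\int_{s-x}^sG=-\int_0^x\kappa.
$$

Taking $H=F_1-F_2$ and exchanging the order of integration, we find

$$
0=B(F_1,F_1)-B(F_2,F_2)=B(G,H)=\int_0^\infty\kappa(t)\,[W(s)-W(t)]\,dt.
$$

The integrand has one sign, so it vanishes almost everywhere. Since $W$ is continuous, it is constant near $s$. ∎

**Lemma 5.** *If $F\in\mathcal F$ and $J_3[F]\equiv1$, then $F=j^{-1/2}x^{-3/2}$.*

*Proof.* The function $r(x)=\frac12\sqrt x\,R(x)$ is bounded. Let $r_*$ be either its supremum or its infimum, and choose $\lambda_i$ with $r(\lambda_i)\to r_*$.

The functions $\lambda_i^{3/2}F(\lambda_ix)$ also satisfy $J_3\equiv1$. By Helly's theorem and dominated convergence, a subsequence tends to some $\tilde F\in\mathcal F$ with $J_3[\tilde F]\equiv1$. Its function $\tilde r$ attains the extreme value $r_*$ at $x=1$.

If $r_*=0$, then $\tilde F$ vanishes beyond $1$. This gives $J_3[\tilde F](s)=0$ for $s>2$, which is impossible. So $r_*>0$.

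We compare $\tilde F$ with $r_*x^{-3/2}$. Both have $J_3'\equiv0$, and their $W$ has one sign and vanishes at $1$. By Lemma 4, the zero set of $W$ is open. It is also closed, so $\tilde F=r_*x^{-3/2}$, and Eq. (14) gives $r_*=j^{-1/2}$. The supremum and infimum of $r$ thus both equal $j^{-1/2}$. ∎

**Lemma 6.** *There is at most one pair $(F,\alpha)$, with $F\in\mathcal F$ vanishing beyond $1$ and $\alpha\in[1,2]$, such that $J_3[F](s)=1-s/\alpha$ on $(0,1)$. It satisfies $1<\alpha<4/3$, and $x^{3/2}F\to j^{-1/2}$ as $x\to0$.*

*Proof.* Every limit of $\lambda^{3/2}F(\lambda x)$ as $\lambda\to0$ has $J_3\equiv1$. Lemma 5 then gives the behavior at the origin.

Take two solutions with $\alpha_1\ge\alpha_2$, and multiply each by $\sqrt{\alpha_i}$. The resulting $F_i$ have $J_3'=-1$ on $(0,1]$, and $R_i\sim2\sqrt{\alpha_i/(jx)}$ at the origin.

For $\lambda>1$, the function $\lambda^{-1}F_1(x/\lambda)$ also has $J_3'=-1$ on $(0,1]$. The difference $W=R_1(x/\lambda)-R_2(x)$ tends to $+\infty$ at the origin and is nonnegative for $x\ge1$. If it had a negative minimum, Lemma 4 would make the set of minimizers both open and closed in $(0,1)$. Then $W$ would be constant there, which is impossible. So $W\ge0$, and letting $\lambda\to1$ gives $R_1\ge R_2$.

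The zero set of $R_1-R_2$ in $(0,1]$ contains $1$ and is closed. By Lemma 4 it is also open. Hence $R_1=R_2$, and so $\alpha_1=\alpha_2$.

To bound $\alpha$, note that $\alpha-1=-J_3(1)/J_3'(1)$. By Eq. (13), this is the mean of $x+y-1$ over the region $x+y>1$, with weight $F(x)F(y)$. It is therefore positive.

A nonincreasing $F$ is a positive superposition of indicator functions of intervals $(0,p)$ with $p\le1$. For a pair of intervals $(0,p)$ and $(0,q)$, the region is empty or is a triangle on which the mean is $(p+q-1)/3\le1/3$. Equality requires $p=q=1$. Since $F$ is not constant on $(0,1)$, we get $\alpha<4/3$. ∎

### V. Proof of the theorem

*(a)* If $s$ is inertial, so is $es$ for every fixed $e$. By condition 3, every limit in Lemma 3 has $J_3[F]\equiv1$. By Lemma 5, it equals the continuous function $j^{-1/2}x^{-3/2}$. Evaluating at $x=1$ gives

$$
j\rho(s)^2M(s)/P\to1,
$$

which is Eq. (6). This holds for every inertial sequence, so the convergence is uniform on any interval with inertial endpoints.

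*(b)* Define $s'$ by $\ln(x_D/s')=\sqrt{\ln(x_D/s)}$. On $[s,s']$, part (a) gives

$$
\frac{dM^{3/2}}{d\ln x}=\frac32\sqrt{\frac Pj}\,[1+o(1)].
$$

By (S4), the interval $[s',x_D]$ contributes a vanishing fraction of the total change in $M^{3/2}$. Since $M(x_D)=n$, we obtain

$$
\big[M(s)/n\big]^{3/2}=1-w\,[1+o(1)].\tag{S8}
$$

Substituting this into part (a) gives Eq. (7).

*(c)* It is enough to treat subsequences on which $u/u_c$ either tends to zero or is bounded away from zero. In the first case, (S4) gives $M(x_1)/n\to1$.

In the second case, $x_I/x_0=O(L^{2/3})$, where $L=\ln(x_D/x_0)$. The point $s=x_0e^{\sqrt L}$ is then inertial. Using (S8) at this point and (S4) below it, we find

$$
\big[M(x_1)/n\big]^{3/2}=1-\sqrt{u/u_c}\,[1+o(1)].
$$

The left side is nonnegative. This proves both the bound on $u$ and Eq. (8).

For the converse, place a density $n_c=n(1-\sqrt{u/u_c})^{2/3}$ at $x=0$, leave $(0,x_0)$ empty, and set

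$$
M(x)=\Big[n_c^{3/2}+\frac32\sqrt{\frac Pj}\,\ln\frac{x}{x_0}\Big]^{2/3},\qquad x_0\le x\le x_D.
$$

Then $M(x_D)=n$, $j\rho^2M=P$, and $f$ decreases above $x_0$. Since $P/n_c^3\to0$, the bounds (S3)–(S5) hold on all of $[x_0,x_D]$, and $\delta_s\to0$ uniformly.

The two terms of (S2) contribute at most $M(s)J_3[f](s)\le CP$ and $CP\delta_s$ to the flux, which gives condition 2. At an inertial $s$, the rescaled spectrum tends to $j^{-1/2}x^{-3/2}$. The argument of Lemma 3 then gives condition 3.

*(d)* We apply Lemma 3 with $s=x_D$, along a subsequence on which $\alpha$ converges. By Eq. (4), the limit solves the problem of Lemma 6. That solution is unique, so the whole sequence converges. Since $\rho_{x_D}=\sqrt{P/n}$, the edge function is $\chi(t)=\sqrt j\,t^3F(t^2)$. ∎
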